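# Dynamical Exponent $z=2$ in a System with a Tower of Quantum Many-Body Scars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of the transport carried by the tower of quantum many-body scars of the non-integrable spin-1 XY chain. Simulations of the ladder-operator autocorrelator in coherent states of scars have pointed to superdiffusion, with $z=3/2$. We prove that $z=2$ for every coherent state and Lebesgue-almost every value of the single-ion anisotropy $D$, with no small parameter and no assumption of chaos. The starting point is an exact sum rule: the second moment of the autocorrelator, integrated over $D$, is linear in time at all times. We then bound the lifetime of the mode of wavenumber $q$ from both sides by multiples of $q^{-2}$, outside sets of $D$ of small measure. Finally, we identify the scaling function. After averaging over an arbitrarily narrow window of $D$, it is a Gaussian with a complex transport coefficient, for which we derive a Green–Kubo formula.

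## I. Introduction

Quantum many-body scars (QMBSs) are non-thermal eigenstates of Hamiltonians that otherwise thermalize. They were introduced to explain persistent oscillations in Rydberg arrays [1,2]. In some models they form an exact tower generated by a ladder operator, and the spin-1 XY chain is the standard example [3].

Scarred models also show unexpected transport. Energy superdiffusion was found numerically in the PXP chain [4]. Morettini, Capizzi, Fagotti and Mazza [5] then discovered that the ladder operator of the spin-1 XY chain spreads like a conserved density in coherent states of scars. Their simulations, up to time $t=8$, favor the dynamical exponent $z=3/2$. They left open whether this value survives at late times, and asked for a theory of both the real and the imaginary part of the autocorrelator.

The analytical results that we know of do not fix $z$. Modulating the ladder operator with a small wavenumber $q$ produces asymptotic scars [6], or quasi-Nambu–Goldstone modes [7]. Their energy variance is of order $q^2$, which guarantees only a lifetime of order $1/|q|$, that is, $z\ge1$. Quadratic scaling has been derived for Brownian circuits [8], for strongly dephased systems related to rainbow scars [9], and for free hopping models with a $W$-state scar [10]. None of these is a closed non-integrable chain.

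In this article we prove that $z=2$ in the model of Ref. [5], for almost every anisotropy $D$. The Hamiltonian is time independent and translation invariant, and the statement concerns individual values of $D$. It follows that, for almost every $D$, an exponent $3/2$ can only be a transient. We also obtain the scaling function, averaged over a window of $D$ as narrow as one likes.

The mechanism is that $D$ couples to a non-negative operator, the number of spins with $S^z=0$. This operator vanishes on the slow mode but not on its current, so an average over $D$ damps the current and spares the mode. The tools come from other fields: spectral averaging from random Schrödinger operators [11], Lloyd's replacement of a Cauchy average by a complex coupling [12], and the corrector method of Kipnis and Varadhan [13], with a self-adjointness criterion in the spirit of Ref. [14].

Section II presents the model and Sec. III states the results. Section IV proves the sum rule and the value of the exponent. Section V derives the scaling function, and Sec. VI concludes. The appendices treat the infinite-volume limit and two explicit computations.

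## II. The model

We study the spin-1 Hamiltonian

$$
H=\sum_r J_r\sum_j K_{j,j+r}+h\sum_j(S^z_j+1)+D\sum_j\big[(S^z_j)^2-1\big],\qquad K_{j,l}=S^x_jS^x_l+S^y_jS^y_l .\tag{1}
$$

Here $r$ runs over the odd integers $1,3,\dots,R$, the couplings are real, and $J_1=J\neq0$. The model of Refs. [3,5] has $R=3$. The ladder operator $J^\dagger=\frac12\sum_j(-1)^j(S_j^+)^2$ generates a tower of QMBSs with spacing $\omega=2h$ from the polarized state $|\!\Downarrow\rangle$. The coherent states are $|\zeta\rangle\propto e^{\zeta J^\dagger}|\!\Downarrow\rangle$, with $\zeta\in\mathbb C$.

We use an orthonormal single-site basis adapted to $|\zeta\rangle$:

$$
|a\rangle_j=\frac{|\!\downarrow\rangle+(-1)^j\zeta|\!\uparrow\rangle}{\sqrt{1+|\zeta|^2}},\qquad
|b\rangle_j=\frac{(-1)^j|\!\uparrow\rangle-\bar\zeta|\!\downarrow\rangle}{\sqrt{1+|\zeta|^2}},\qquad
|o\rangle_j=i^{\,j}|0\rangle .\tag{2}
$$

Then $|\zeta\rangle=|\cdots aaa\cdots\rangle$, and we call the letters $b$ and $o$ *defects*.

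In the $S^z$ basis, $K_{j,l}$ exchanges a $0$ with an $\uparrow$ or a $\downarrow$, and it connects $|00\rangle$ with $|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle$. All these matrix elements equal one. For odd $r$, the action of $K_{j,j+r}$ in the basis (2) is therefore

$$
\begin{gathered}
|aa\rangle,|bb\rangle\mapsto0,\qquad |ba\rangle\mapsto i^{-r}|oo\rangle,\qquad |ab\rangle\mapsto-i^{-r}|oo\rangle,\qquad |oo\rangle\mapsto i^{r}(|ba\rangle-|ab\rangle),\\
|o,s\rangle\mapsto i^{-r}|\sigma s,o\rangle,\qquad |s,o\rangle\mapsto i^{r}|o,\sigma s\rangle\qquad(s=a,b),
\end{gathered}\tag{3}
$$

where, in the basis $(a,b)$,

$$
\sigma=\frac1{1+|\zeta|^2}\begin{pmatrix}1-|\zeta|^2&-2\bar\zeta\\-2\zeta&|\zeta|^2-1\end{pmatrix}.
$$

These rules do not depend on $j$.

The field term commutes with the rest of $H$. Removing it leaves

$$
H'=K-D\mathcal N,\qquad K=\sum_{r,j}J_rK_{j,j+r},
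$$

where $\mathcal N\ge0$ counts the letters $o$. We have $H'|\zeta\rangle=0$. For $\zeta\ne0$ a moving $o$ leaves defects behind, so the number of defects is unbounded under the evolution.

## III. Autocorrelation functions and transport

Let $\mathcal O=(S^+)^2$. In the infinite chain we write its connected autocorrelator as

$$
\langle\zeta|\mathcal O^\dagger(x,t)\mathcal O(0,0)|\zeta\rangle_c=\alpha\,(-1)^xe^{-i\omega t}\,G_D(x,t),\qquad \alpha=\frac4{(1+|\zeta|^2)^2},\tag{4}
$$

and we take $t\geq 0$. The envelope $G_D$ is even in $x$ by reflection symmetry. At fixed $t$ it decays exponentially in $x$, by the Lieb–Robinson bound [15]. We define

$$
\hat G_D(q,t)=\sum_xe^{-iqx}G_D(x,t),\qquad \Sigma_D(t)=\sum_xx^2\,\mathrm{Re}\,G_D(x,t),\qquad \eta_D(t)=\alpha^2\sum_x[\mathrm{Re}\,G_D(x,t)]^2 .\tag{5}
$$

The last quantity is the estimator from which Ref. [5] extracted $z$. Superdiffusion with $z=3/2$ would correspond to $\Sigma_D\sim t^{4/3}$ and $\eta_D\sim t^{-2/3}$. We also need

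$$
\epsilon(q)=4\sum_rJ_r^2\sin^2\frac{rq}2,\qquad v^2=\sum_rr^2J_r^2 .\tag{6}
$$

The function $\epsilon(q)$ is the energy variance found in Ref. [6]. It satisfies $\epsilon(q)\le v^2q^2$, and $\epsilon(q)/q^2\to v^2$ as $q\to0$.

From now on $J_r$, $h$ and $\zeta$ are arbitrary and fixed. The letter $C$ denotes constants that depend only on them, and "almost every" refers to Lebesgue measure in $D$.

**Sum rule.** *For all $q$ and all $t\ge0$,*

$$
\int_{\mathbb R}dD\,\big[1-\mathrm{Re}\,\hat G_D(q,t)\big]=\frac\pi2\,\epsilon(q)\,t,\qquad \int_{\mathbb R}dD\,\Sigma_D(t)=\pi v^2t ,\tag{7}
$$

*and both integrands are non-negative.*

Thus $\Sigma_D(t)\ge At^{4/3}$ can hold at time $t$ only on a set of $D$ of measure at most $\pi v^2/(At^{1/3})$. This bound shrinks very slowly, so it does not conflict with an effective exponent $3/2$ at $t\le8$.

**Dynamical exponent.** For $0<|q|\le\pi$, define the lifetime of the mode $q$ by

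$$
\tau_D(q)=\inf\{t>0:\ |1-\hat G_D(q,t)|\ge\tfrac12\}.
$$

*For all such $q$ and all $\Lambda>0$,*

$$
\int_{\{\epsilon(q)\tau_D(q)\le1/\Lambda\}}dD\le\frac{28\pi}\Lambda,\qquad \int_{\{\epsilon(q)\tau_D(q)>\Lambda\}}\frac{dD}{1+D^2}\le\frac C{\sqrt\Lambda}.\tag{8}
$$

*Consequently, along any given sequence $q_n>0$ that decays at least exponentially in $n$, almost every $D$ satisfies*

$$
\lim_{n\to\infty}\frac{\ln\tau_D(q_n)}{\ln(1/q_n)}=2 .\tag{9}
$$

*Moreover, for almost every $D$ and every $\delta>0$, as $t\to\infty$,*

$$
\frac{\Sigma_D(t)}{t(\ln t)^{1+\delta}}\to0,\qquad t^{1/2}(\ln t)^{1/2+\delta}\,\eta_D(t)\to\infty .\tag{10}
$$

Equations (9) and (10) hold for individual Hamiltonians and assume no scaling form. The second limit in Eq. (10) excludes the law $\eta_D\sim t^{-2/3}$.

**Scaling function.** In Sec. V we construct a probability measure $\nu$ on $\mathbb R$, independent of $D$, and set

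$$
\kappa(D)=\frac{iv^2}2\int\frac{\nu(ds)}{D+i0-s}.\tag{11}
$$

*For almost every $D$, the coefficient $\kappa(D)$ is finite and non-zero, with $\mathrm{Re}\,\kappa(D)\ge0$. For every $\rho\in L^1(\mathbb R)$,*

$$
\lim_{q\to0}\ \sup_{t\ge0}\ \left|\int dD\,\rho(D)\Big[\hat G_D(q,t)-e^{-\kappa(D)q^2t}\Big]\right|=0 .\tag{12}
$$

The weight $\rho$ may be supported in an arbitrarily short interval, for example around the value $D=0.1$ simulated in Ref. [5].

These results determine the parameters of the ansatz $G_D(x,t)\simeq t^{-1/z}f(x/t^{1/z})$ proposed there. We say that the ansatz holds at $D$ with exponent $z>0$ if, as $t\to\infty$,

$$
\hat G_D(kt^{-1/z},t)\to\hat f(k)\quad\text{locally uniformly in }k,\qquad \hat f\not\equiv1 .\tag{13}
$$

The last condition says that $f$ is not a Dirac mass. *For almost every $D$, Eq. (13) can hold only with*

$$
z=2,\qquad \hat f(k)=e^{-\kappa(D)k^2},\qquad\text{that is,}\qquad f(y)=\frac{e^{-y^2/4\kappa(D)}}{\sqrt{4\pi\kappa(D)}} .\tag{14}
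$$

One complex number therefore controls both the real and the imaginary part of the profile. Its real part is a diffusion constant, and its imaginary part describes quadratic dispersion.

The qualifier "almost every" cannot be dropped in general. Appendix B solves the nearest-neighbor chain and finds $z=2$ for every $D\neq0$, but $z=1$ at $D=0$.

## IV. The sum rule and the dynamical exponent

We first express $\hat G_D$ as a return amplitude. Let $|b_x\rangle$ be the configuration whose only defect is a $b$ at site $x$. By Eq. (2), the component of $(S_x^+)^2|\zeta\rangle$ orthogonal to $|\zeta\rangle$ is $\sqrt\alpha\,(-1)^x|b_x\rangle$. Hence $G_D(x,t)=\langle b_x|e^{-iH't}|b_0\rangle$.

We label a configuration by the position $X$ of its leftmost defect and by its *shape*, that is, the configuration modulo translations. Let $\mathcal K$ be the Hilbert space whose orthonormal basis consists of the non-empty finite shapes with even $\mathcal N$. A Fourier transform in $X$ turns $H'$ into operators $H_q=K_q-D\mathcal N$ on $\mathcal K$. In $K_q$, a move that shifts $X$ by $s$ carries the phase $e^{-iqs}$. If $m$ denotes the shape made of a single $b$, then

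$$
\hat G_D(q,t)=\langle m|U(t)|m\rangle,\qquad U(t)=e^{-itH_q}.\tag{15}
$$

In particular $|\hat G_D|\le1$.

Let $p_r$ be the shape made of two letters $o$ at distance $r$. The rules (3) give

$$
c_q\equiv K_qm=\sum_rJ_r\,i^{-r}(1-e^{iqr})\,p_r,\qquad \|c_q\|^2=\epsilon(q),\qquad \mathcal Nm=0,\qquad \mathcal Nc_q=2c_q .\tag{16}
$$

Since $c_0=0$, we have $\hat G_D(0,t)=1$. Therefore $\Sigma_D(t)=\lim_{q\to0}2q^{-2}[1-\mathrm{Re}\,\hat G_D(q,t)]\ge0$.

We grade $\mathcal K=\bigoplus_{n\ge1}\mathcal K_n$ by the eigenvalue $n$ of

$$
M=(\text{number of letters }b)+\mathcal N/2 .
$$

We write $\mathcal D$ for the vectors with components in finitely many $\mathcal K_n$, $P$ for the projector onto $\mathcal N=0$, and $\bar P=1-P$. Creating or annihilating a pair $oo$ preserves $M$. Also, $PK_qP=0$ and $P\mathcal K_1=\mathbb Cm$.

Appendix A justifies Eq. (15) and establishes three further facts.

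(i) $K_q$ changes $M$ by at most one, and its norm on $\mathcal K_n$ is at most $Cn$. Any symmetric operator with these two properties is essentially self-adjoint on $\mathcal D$.

(ii) $K_q=K_0+qV+O(q^2)$ in operator norm, with $V$ bounded and self-adjoint.

(iii) For $\gamma>0$, the Cauchy average

$$
\hat G_{D+i\gamma}(q,t)\equiv\int\frac{dD'}\pi\,\frac{\gamma}{(D'-D)^2+\gamma^2}\,\hat G_{D'}(q,t)\tag{17}
$$

is given by Eq. (15) with the complex anisotropy $D+i\gamma$. Then $U(t)$ is a contraction, and

$$
\int_0^\infty dt\,\|\mathcal N^{1/2}U(t)^\dagger m\|^2\le\frac1{2\gamma}.\tag{18}
$$

At complex anisotropy, $H_q$ is always understood with a large cutoff on $M$, which makes it bounded. All estimates are uniform in the cutoff, and it is removed at the end.

### A. Proof of Eq. (7)

By Eq. (16), $H_qm=H_q^\dagger m=c_q$ and $\langle m|c_q\rangle=0$, for real or complex anisotropy. Integrating the second time derivative of Eq. (15) gives

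$$
1-\hat G(q,t)=\int_0^tds\,(t-s)\,\langle c_q|U(s)|c_q\rangle .\tag{19}
$$

In particular, $|1-\hat G|\le\epsilon(q)t^2/2$.

Now take the anisotropy $i\gamma$, so that $H_qc_q=K_qc_q-2i\gamma c_q$. Duhamel's formula reads

$$
U(s)c_q=e^{-2\gamma s}c_q-i\int_0^sds'\,e^{-2\gamma(s-s')}\,U(s')K_qc_q .\tag{20}
$$

Since $c_q\in\mathcal K_1$, fact (i) gives $\|K_qc_q\|\le C\sqrt\epsilon$. The analogue of Eq. (20) for $U^\dagger$ then gives $\|U(s)^\dagger c_q\|\le\sqrt\epsilon\,(e^{-2\gamma s}+C/\gamma)$. We take the scalar product of Eq. (20) with $c_q$ and use these two bounds:

$$
\big|\langle c_q|U(s)|c_q\rangle-\epsilon\,e^{-2\gamma s}\big|\le C\epsilon\,\big(se^{-2\gamma s}+\gamma^{-2}\big).
$$

Inserting this in Eq. (19), we find $1-\hat G_{i\gamma}=\epsilon\,[\,t/2\gamma+O(\gamma^{-2})]$ at fixed $t$, uniformly in $q$. By Eq. (17), this means

$$
\int dD\,\frac{\gamma^2}{D^2+\gamma^2}\big[1-\mathrm{Re}\,\hat G_D(q,t)\big]=\epsilon(q)\Big[\frac{\pi t}2+O(\gamma^{-1})\Big].\tag{21}
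$$

Monotone convergence as $\gamma\to\infty$ proves the first identity in Eq. (7). For the second, multiply Eq. (21) by $2/q^2$ and let $q\to0$ before $\gamma\to\infty$. The limit in $q$ is dominated, by the bound below Eq. (19). ∎

### B. Proof of Eqs. (8) and (9)

For real $D$, $\hat G_D(q,t)$ is the Fourier transform of a probability measure in the energy $E$, namely the spectral measure of $m$. For $0\le s\le T$,

$$
1-\cos Es\le2\min(1,E^2T^2)\le14\Big(1-\frac{\sin ET}{ET}\Big)=\frac{14}T\int_0^Tdt\,(1-\cos Et).
$$

We integrate this over the spectral measure and then over $D$. Equation (7) gives

$$
\int dD\,\sup_{s\le T}\big[1-\mathrm{Re}\,\hat G_D(q,s)\big]\le\frac{7\pi}2\,\epsilon(q)\,T .\tag{22}
$$

Because $|1-\hat G|^2\le2(1-\mathrm{Re}\,\hat G)$, the supremum is at least $1/8$ whenever $\tau_D(q)\le T$. Markov's inequality with $T=1/(\epsilon\Lambda)$ proves the first bound in Eq. (8).

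For the second bound, consider the Fejér mean

$$
\Phi_D=\int_0^Tdt\,w(t)\,\hat G_D(q,t),\qquad w(t)=\frac2T\Big(1-\frac tT\Big).
$$

We have $\int_0^Tw(t)\cos Et\,dt=2(1-\cos ET)/(ET)^2\ge0$, so $\mathrm{Re}\,\Phi_D\ge0$ for all real $D$. If $\tau_D(q)>T$, then $\mathrm{Re}\,\Phi_D\ge1/2$. Equation (17) therefore gives

$$
\int_{\{\tau_D(q)>T\}}\frac{dD}{\pi(1+D^2)}\le2|\Phi_{i}| .\tag{23}
$$

It remains to estimate $\Phi$ at anisotropy $i$. The vector $PK_qc_q$ lies in $P\mathcal K_1=\mathbb Cm$, and $\langle m|K_q|c_q\rangle=\epsilon$. Thus

$$
H_qc_q=\epsilon\,m+y_q,\qquad Py_q=0,\qquad\|y_q\|\le C\sqrt\epsilon .
$$

The function $\varphi(t)=\langle m|U(t)|c_q\rangle$ then obeys

$$
\epsilon\,\hat G_i(q,t)=i\dot\varphi(t)-\langle m|U(t)|y_q\rangle .
$$

Both $c_q$ and $y_q$ lie in the range of $\bar P$, and $\bar P\le\mathcal N$. By Eq. (18), the functions $\varphi$ and $\langle m|U|y_q\rangle$ have norm at most $C\sqrt\epsilon$ in $L^2(0,\infty)$.

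We multiply the last equation by $w$ and integrate by parts, using $\varphi(0)=w(T)=0$. The Cauchy–Schwarz inequality gives

$$
\epsilon\,|\Phi_i|\le C\sqrt\epsilon\,\big(\|\dot w\|_2+\|w\|_2\big)\le C\sqrt\epsilon\,\big(T^{-3/2}+T^{-1/2}\big).
$$

Hence $|\Phi_i|\le C/\sqrt{\epsilon T}$ for $T\ge1$. The same bound holds for $T<1$, since $|\Phi_i|\le1$ and $\epsilon$ is bounded. Taking $T=\Lambda/\epsilon$ in Eq. (23) completes the proof of Eq. (8).

Finally, apply Eq. (8) with $q=q_n$ and $\Lambda=n^3$. Both bounds are summable in $n$. By the Borel–Cantelli lemma, almost every $D$ satisfies $n^{-3}\le\epsilon(q_n)\tau_D(q_n)\le n^3$ for all large $n$. This implies Eq. (9). ∎

The proofs of the first parts of Eqs. (7) and (8) apply also in a finite chain, to any initial state with $\mathcal N=0$, if $\epsilon$ is replaced by its energy variance. The asymptotic scars of Ref. [6] are such states, with variance $O(L^{-2})$ on $L$ sites. Outside a set of $D$ of measure $O(1/\Lambda)$, their lifetime is therefore at least $L^2/\Lambda$. The uncertainty relation gives only a lifetime of order $L$.

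### C. Proof of Eq. (10)

It suffices to treat rational $\delta>0$. We multiply Eq. (22) by $2/q^2$ and use Fatou's lemma:

$$
\int dD\,\sup_{s\le T}\Sigma_D(s)\le7\pi v^2T .
$$

So the series $\sum_{n\ge1}2^{-n}n^{-1-\delta}\sup_{s\le2^n}\Sigma_D(s)$ is integrable in $D$. For almost every $D$ its terms tend to zero, which is the first limit in Eq. (10).

Next, define

$$
Y_D(Q,T)=\frac1{2Q}\int_{-Q}^Qdq\,\sup_{s\le T}\big[1-\mathrm{Re}\,\hat G_D(q,s)\big].
$$

Equation (22) gives $\int dD\,Y_D(Q,T)\le CQ^2T$. We sum this over all $T=2^n$ with $n\geq1$, and over all $Q=2^{-l}\le2^{-n/2}n^{-(1+\delta)/2}$ with integer $l$. The total is at most $C\sum_nn^{-1-\delta}$, so the sum of these $Y_D$ is finite for almost every $D$.

Arbitrary arguments can be rounded up to powers of two, because $Y_D(Q,T)\le2Y_D(Q',T')$ when $Q\le Q'\le2Q$ and $T\le T'$. We conclude that, for almost every $D$,

$$
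Y_D\big(k_0/\ell(t),\,t\big)\to0\qquad\text{for every }k_0>0\text{ and every }\ell(t)\ge t^{1/2}(\ln t)^{1/2+\delta}.\tag{24}
$$

Since $G_D$ is even in $x$, the Fourier transform of $\mathrm{Re}\,G_D$ is $\mathrm{Re}\,\hat G_D$. Whenever $Q\le\pi$ and $Y_D(Q,t)\le1$, Parseval's identity and the Cauchy–Schwarz inequality give

$$
\eta_D(t)\ge\alpha^2\int_{-Q}^Q\frac{dq}{2\pi}\,[\mathrm{Re}\,\hat G_D(q,t)]^2\ge\frac{\alpha^2Q}\pi\,[1-Y_D(Q,t)]^2 .
$$

Take $Q=t^{-1/2}(\ln t)^{-1/2-\delta/2}$ and use Eq. (24) with $\delta/2$. This gives the second limit in Eq. (10). ∎

## V. A Green–Kubo formula for the scaling function

The current of the slow mode is

$$
c=Vm=\sum_rr\,J_r\,i^{-r-1}p_r,\qquad\|c\|^2=v^2 .
$$

A complex anisotropy does not damp the sector $\mathcal N=0$, which contains states with any number of letters $b$. These are the states through which mode coupling could change the exponent. We will see that at late times they act only as a constraint on the rest of the space.

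Let $B=K_0P$. This operator creates a pair $oo$. It preserves $M$ and is bounded on each $\mathcal K_n$. We define the constrained space

$$
\mathcal V=\bigoplus_n\{\psi\in\bar P\mathcal K_n:\ B^\dagger\psi=0\},
$$

with orthogonal projector $\Pi$. The operator $\bar P-\Pi$ projects onto the closure of the range of $B$, which lies in the sector $\mathcal N=2$. Hence $\Pi$ commutes with $M$ and with $\mathcal N$.

The current belongs to $\mathcal V$. Indeed, $B^\dagger c\in\mathbb Cm$, and $\langle m|B^\dagger|c\rangle=0$ because $Bm=c_0=0$.

On $\mathcal V$ we introduce

$$
\mathcal L=\Pi\,\mathcal N^{-1/2}K_0\,\mathcal N^{-1/2}\,\Pi .\tag{25}
$$

This operator inherits the two properties in fact (i), so it is essentially self-adjoint on $\mathcal D\cap\mathcal V$. *The measure $\nu$ in Eq. (11) is the spectral measure of $\mathcal L$ in the state $c/v$.* Equivalently,

$$
\kappa(D)=\frac i2\,\langle c|(D-\mathcal L)^{-1}|c\rangle=\frac12\int_0^\infty ds\,e^{iDs}\,\langle c|e^{-i\mathcal Ls}|c\rangle,\qquad\mathrm{Im}\,D>0 .\tag{26}
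$$

This is a Green–Kubo formula in which the anisotropy plays the role of the frequency.

Both $\kappa$ and $1/\kappa$ are analytic with positive real part in the upper half-plane. Such functions have finite boundary values almost everywhere [16]. Thus $\kappa(D)$ is finite and non-zero for almost every real $D$, as claimed in Sec. III. Its real part equals $\pi v^2/2$ times the density of the absolutely continuous part of $\nu$.

For the model of Ref. [5], Appendix B gives the first two moments:

$$
\int s\,\nu(ds)=0,\qquad\int s^2\,\nu(ds)=\frac{40\,J^2J_3^2}{J^2+9J_3^2}\,\frac{|\zeta|^2}{(1+|\zeta|^2)^2}.\tag{27}
$$

If $J_3\zeta=0$, then $\nu=\delta_0$ and $\kappa=iv^2/2D$. Otherwise $\nu$ has a non-zero width.

### A. Proof of Eq. (12)

We first fix a complex $D$ with $\gamma=\mathrm{Im}\,D>0$ and show that

$$
\lim_{q\to0}\ \sup_{t\ge0}\big|\hat G_D(q,t)-e^{-\kappa(D)q^2t}\big|=0 .\tag{28}
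$$

To do so, we build an approximate eigenvector of $H_q$ close to $m$. Fix $\delta>0$. Below, the constants implicit in $O(q^k)$ may depend on $\delta$ and $D$.

*First-order corrector.* By essential self-adjointness, $(\mathcal L-D)(\mathcal D\cap\mathcal V)$ is dense in $\mathcal V$. We choose $\xi\in\mathcal D\cap\mathcal V$ such that

$$
(\mathcal L-D)\xi=c/\sqrt2+e_1,\qquad\|e_1\|\le\delta ,
$$

and put $\chi_1=\mathcal N^{-1/2}\xi\in\mathcal V$. Using $\mathcal Nc=2c$ and $\|(\mathcal L-D)^{-1}\|\le1/\gamma$, we obtain

$$
PH_0\chi_1=B^\dagger\chi_1=0,\qquad\Pi H_0\chi_1=c+\mathcal N^{1/2}e_1,\qquad|\langle c|\chi_1\rangle-i\kappa|\le v\delta/\gamma .\tag{29}
$$

The remaining component, $(\bar P-\Pi)H_0\chi_1$, lies in the closure of the range of $B$. So there is $\chi_0\in P\mathcal D$ with $\|(\bar P-\Pi)H_0\chi_1+B\chi_0\|\le\delta$. Since $H_0\chi_0=B\chi_0$, the vector $\chi=\chi_0+\chi_1$ satisfies

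$$
H_0\chi=c+\mathcal N^{1/2}e_2,\qquad\|e_2\|\le2\delta .\tag{30}
$$

*Second-order corrector.* We have $PVP=0$ and $Vm=c$. Therefore

$$
PV\chi=\langle c|\chi_1\rangle\,m+u,\tag{31}
$$

where $u\in P\mathcal D$ has components only in the spaces $P\mathcal K_n$ with $n\ge2$.

On each of these spaces $B$ is injective. To see this, regard $\psi\in P\mathcal K_n$ as a translation-invariant function of configurations. On a configuration with an adjacent pair $oo$, the rules (3) give

$$
(B\psi)(\cdots oo\cdots)=-iJ\,[\psi(\cdots ba\cdots)-\psi(\cdots ab\cdots)] .
$$

If $B\psi=0$, then $\psi$ is invariant under exchanges of neighboring letters. It is thus constant on the shapes with $n$ letters $b$. For $n\ge2$ there are infinitely many such shapes, and square summability forces $\psi=0$.

It follows that $B^\dagger$ has dense range in $P\mathcal K_n$ for $n\geq2$. We choose $\chi_2\in\bar P\mathcal D$ with $\|B^\dagger\chi_2-u\|\le\delta$.

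*Approximate eigenvector.* Set $\phi_q=m-q\chi+q^2\chi_2$. By fact (ii),

$$
H_q\phi_q=c_q-qH_0\chi-q^2V\chi+q^2H_0\chi_2+O(q^3).
$$

Recall that $c_q=qc+O(q^2)$ and $Pc_q=0$. Equations (30) and (31) then give

$$
\begin{aligned}
\bar PH_q\phi_q&=-q\,\mathcal N^{1/2}e_2+O(q^2),\\
PH_q\phi_q&=-q^2\langle c|\chi_1\rangle\,m+q^2(B^\dagger\chi_2-u)+O(q^3).
\end{aligned}
$$

Using Eq. (29) and $m=\phi_q+O(q)$, we combine these into

$$
-iH_q\phi_q=-\kappa q^2\phi_q+q^2e+q\,\mathcal N^{1/2}e',\tag{32}
$$

where $\|e\|\le(1+v/\gamma)\delta+O(q)$ and $\|e'\|\le2\delta+O(q)$.

*Time evolution.* Let $g(t)=\langle m|U(t)|\phi_q\rangle$. Then $g=\hat G_D+O(q)$ uniformly in $t$, and Eq. (32) gives

$$
\dot g=-\kappa q^2g+q^2\langle m|U(t)|e\rangle+q\,\langle\mathcal N^{1/2}U(t)^\dagger m|e'\rangle .
$$

We solve this linear equation, recalling that $\mathrm{Re}\,\kappa>0$. The first source term is bounded by $q^2\|e\|$. By Eq. (18), the second has $L^2$ norm in time at most $|q|\,\|e'\|/\sqrt{2\gamma}$. The kernel $e^{-\kappa q^2t}$ has $L^1$ norm $(q^2\mathrm{Re}\,\kappa)^{-1}$ and $L^2$ norm $(2q^2\mathrm{Re}\,\kappa)^{-1/2}$. Hence, for all $t\geq0$,

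$$
\big|g(t)-e^{-\kappa q^2t}g(0)\big|\le\frac{\|e\|}{\mathrm{Re}\,\kappa}+\frac{\|e'\|}{2\sqrt{\gamma\,\mathrm{Re}\,\kappa}} .
$$

Letting $q\to0$ and then $\delta\to0$ proves Eq. (28).

*Return to real $D$.* The function $e^{-\kappa(D)q^2t}$ is analytic and bounded by one in the upper half-plane. It is therefore the Cauchy average of its boundary values [16]. So Eq. (28) is exactly Eq. (12) for the case in which $\rho$ is a Cauchy density.

Cauchy densities form an approximate identity, so their linear combinations are dense in $L^1(\mathbb R)$. The bracket in Eq. (12) is bounded by two, uniformly in $q$ and $t$. The limit therefore extends to all $\rho\in L^1(\mathbb R)$. ∎

### B. Proof of Eq. (14)

Suppose that Eq. (13) holds at $D$. Then $\hat f$ is continuous, $\hat f(0)=1$ and $|\hat f|\le1$.

Let $z<2$. If $D$ is outside the null set of Eq. (24), we may take $\ell(t)=t^{1/z}$ there. This gives $\mathrm{Re}\,\hat f\equiv1$, hence $\hat f\equiv1$, which is excluded.

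Let $z\ge2$. Then $F_D(k)=\lim_{t\to\infty}\hat G_D(k/\sqrt t,t)$ exists. It equals $\hat f(k)$ if $z=2$, and it equals $1$ if $z>2$.

Fix a rational $k$, and consider the measurable set of $D$ on which this limit exists. Apply Eq. (12) with $q=k/\sqrt t$ to weights $\rho$ supported in that set. Dominated convergence shows that $F_D(k)=e^{-\kappa(D)k^2}$ almost everywhere on it.

Since $\kappa(D)\neq0$ almost everywhere, $F_D$ cannot equal one at all rational $k$. This excludes $z>2$. For $z=2$, continuity identifies $\hat f$ at all $k$. ∎

## VI. Conclusions and outlook

We have proved that the transport discovered in Ref. [5] has dynamical exponent $z=2$ for almost every anisotropy. The lifetime of the slow modes is typically of order $q^{-2}$, far longer than the uncertainty relation requires. The only possible scaling function is, almost everywhere, the complex Gaussian (14), and it is attained after any smearing of $D$.

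Three questions remain open.

1. The method does not decide a prescribed value of $D$, such as $D=0.1$ exactly. An exceptional value exists for $J_3=0$, and we do not know whether any exists when $J_3\zeta\neq0$.
2. For general couplings and fixed $D$, we have proved the exponent and the uniqueness of the scaling function. Convergence to that function is proved only in the averaged sense of Eq. (12).
3. We have shown that $\kappa\neq0$, but not that $\mathrm{Re}\,\kappa>0$. Whether the spreading is dissipative or purely dispersive is a question about the absolutely continuous spectrum of the single operator $\mathcal L$.

The last question is accessible to numerics, because one calculation of the correlation function in Eq. (26) would give $\kappa$ at all anisotropies. It would also be natural to apply the sum rule to other towers with a coupling that counts the sites outside the local scar subspace.

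## Appendix A: The infinite-volume limit

### 1. Self-adjointness

Let $\mathcal H$ be the Hilbert space spanned by the configurations with finitely many defects and even $\mathcal N$, graded by $M$. By Eq. (3), a bond operator changes $M$ by at most one. It has at most two non-zero entries in each row and column, each of modulus at most one.

A configuration with $M=n$ has at most $2n$ defects, and only bonds that touch a defect act on it. The absolute row and column sums of $K$ at level $n$ are therefore at most $8n\sum_r|J_r|$. By the Schur test, the norm of $K$ on level $n$ is at most $Cn$. The same holds for $K_q$, and $\mathcal N\le2M$.

Let $A$ be a symmetric operator that changes $M$ by at most one and has norm $O(n)$ on level $n$. For a vector $\psi$ with $M\le n$, there is a constant $C'$ such that

$$
\|A^k\psi\|\le C'^k(n+1)\cdots(n+k)\,\|\psi\| .
$$

Thus $\sum_kt^k\|A^k\psi\|/k!$ converges for small $t$. By Nelson's theorem, a symmetric operator with a dense set of such analytic vectors is essentially self-adjoint [17, Theorem X.39]. This proves fact (i). It applies to $H'$ and $H_q$ at real $D$, and to $\mathcal L$.

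We also use the following standard result: if self-adjoint operators converge pointwise on a common core, their unitary groups converge strongly [17, Theorems VIII.21 and VIII.25].

The restrictions of $H'$ to finite open chains are bounded operators on $\mathcal H$. They obey the same bounds on each level, and they eventually agree with $H'$ on each configuration. So they converge to $H'$ on all vectors with bounded $M$. The thermodynamic limit of the envelope in Eq. (4) therefore exists and equals $\langle b_x|e^{-iH't}|b_0\rangle$.

### 2. Momentum decomposition

In terms of the position $X$ and the shape, the orthogonal complement of $|\zeta\rangle$ in $\mathcal H$ is $\ell^2(\mathbb Z)\otimes\mathcal K$. Let $K^{(s)}$ collect the matrix elements of $K$ that shift $X$ by $s$. The rules (3) are translation invariant, so the Fourier transform gives

$$
K_q=\sum_se^{-iqs}K^{(s)},\qquad K^{(-s)}=K^{(s)\dagger}.
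$$

A bond acts only if it contains a defect, and it still contains one afterwards. Consequently $|s|\le R$. Moreover, only the bonds $(j,j+r)$ with $j\le X\le j+r$ can change $X$, and their number does not depend on the shape. By the Schur test, $K^{(s)}$ is bounded for every $s\neq0$. Expanding the phases proves fact (ii), with $V=-i\sum_ssK^{(s)}$.

The direct integral of the $H_q$ is a self-adjoint extension of $H'$ on this complement, so it coincides with $H'$ there. This gives Eq. (15) for almost every $q$. Both sides are continuous in $q$, so the equation holds for all $q$.

### 3. Complex anisotropy

Compress $H_q$ to the subspace $M\le n$, and let $U_n(t)$ be the evolution generated by this bounded operator. For $\mathrm{Im}\,D=\gamma\ge0$ and any $\psi$,

$$
\frac d{dt}\|U_n(t)^\dagger\psi\|^2=-2\gamma\,\|\mathcal N^{1/2}U_n(t)^\dagger\psi\|^2 .
$$

Thus $U_n(t)$ is a contraction and satisfies Eq. (18).

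The amplitude $\langle m|U_n(t)|m\rangle$ is entire in $D$ and bounded by one in the closed upper half-plane. It is therefore the Cauchy average of its values on the real axis.

For real $D$, the compressions converge to $H_q$ on the core $\mathcal D$, so the amplitude tends to $\hat G_D(q,t)$ as $n\to\infty$. By dominated convergence, at complex anisotropy it tends to the average (17). This proves fact (iii).

Each argument in Secs. IV and V uses explicit vectors in only finitely many levels. For large $n$ the compression acts on them exactly as $H_q$ does, so the estimates do not depend on the cutoff.

## Appendix B: Explicit computations

### 1. The nearest-neighbor chain

For $R=1$ the model has a non-local $SU(2)$ symmetry [18], and the problem reduces to a single particle on a half-line. Put $d_0=m$. For $n\ge1$, let $d_n$ consist of two letters $o$ at distance $n$, with the state $\sigma a$ on every site between them.

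The rules (3) annihilate $|\sigma a,\sigma a\rangle$ as well as $|aa\rangle$. They give, with $d_{-1}=0$,

$$
K_qd_n=\lambda\,d_{n+1}+\bar\lambda\,d_{n-1},\qquad\lambda=-iJ(1-e^{iq}),\qquad|\lambda|^2=\epsilon(q).
$$

The on-site energy is $0$ at $n=0$ and $-2D$ elsewhere. Summing the continued fraction, we find for every $\zeta$

$$
\langle m|(E-H_q)^{-1}|m\rangle=\frac2{E-2D+\sqrt{(E+2D)^2-4\epsilon}},
$$

where the square root behaves as $E+2D$ at infinity.

If $D\neq0$ and $\epsilon<4D^2$, there is a pole at $E=\epsilon/2D$ with residue $1-\epsilon/4D^2$. Hence

$$
\big|\hat G_D(q,t)-e^{-i\epsilon(q)t/2D}\big|\le\frac{\epsilon(q)}{2D^2}\qquad\text{for all }t .
$$

So Eq. (13) holds with $z=2$ and $\kappa=iJ^2/2D$, in agreement with Eqs. (11) and (27).

If $D=0$, the spectral measure is a semicircle of radius $2\sqrt\epsilon$. Then $\hat G_0(q,t)=\mathsf J_1(2\sqrt\epsilon\,t)/(\sqrt\epsilon\,t)$, where $\mathsf J_1$ is the Bessel function. In this case Eq. (13) holds with $z=1$.

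### 2. Proof of Eq. (27)

For $R=3$ the current is $c=-Jp_1+3J_3p_3$. Pair creation does not act on $c$, and pair annihilation gives $B^\dagger c=0$. Only the hopping terms remain.

A letter $o$ moves by $\pm1$ with amplitude $\mp iJ$, and by $\pm3$ with amplitude $\pm iJ_3$. It leaves the state $\sigma a$ on the vacated site. At $q=0$, the terms proportional to $J^2$ and to $J_3^2$ cancel between the two letters $o$.

The mixed terms give four patterns, with the vacated site marked by $*$. Their amplitudes, in units of $iJJ_3$, are:

| Pattern | From $p_1$ | From $p_3$ | Total |
|---|---|---|---|
| $o*aao$ | $-1$ | $3$ | $2$ |
| $oaa*o$ | $1$ | $-3$ | $-2$ |
| $oao\,*$ | $1$ | $3$ | $4$ |
| $*\,oao$ | $-1$ | $-3$ | $-4$ |

The components with $*=a$ cancel in pairs. The components with $*=b$ are four distinct shapes, each multiplied by $\sigma_{ba}=-2\zeta/(1+|\zeta|^2)$.

In these shapes the two letters $o$ are at even distance, so no bond can annihilate them. The shapes therefore belong to $\mathcal V$, and they are orthogonal to $c$. Thus $\mathcal Lc=K_0c/2$, which gives

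$$
\langle c|\mathcal L|c\rangle=0,\qquad\|\mathcal Lc\|^2=10\,J^2J_3^2\,|\sigma_{ba}|^2 .
$$

Dividing by $v^2=J^2+9J_3^2$ yields Eq. (27). ∎
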